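\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}_d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HA}{\mathcal{A}}
\newcommand{\HS}{\mathcal{S}}
\newcommand{\HP}{\mathcal{P}}
\newcommand{\HQ}{\mathcal{Q}}
\newcommand{\HR}{\mathcal{R}}
\newcommand{\HX}{\mathcal{X}}
\newcommand{\ind}{\operatorname{ind}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Fredholm indices of submodules over the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gleason, Richter and Sundberg proved that a nonzero submodule of the Drury--Arveson space has Fredholm index one wherever the index is defined. For the Hardy space of the ball their argument needs a nonzero bounded function in the submodule, and this leaves open which indices occur in general. We show that in every dimension $d\ge2$ every integer occurs, even for essentially normal submodules without common zeros. The same is true for the space with kernel $(1-\langle z,w\rangle)^{-s}$ if and only if $s>1$.
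\end{abstract}
\maketitle

\section{Introduction}

Let $\B$ be the open unit ball of $\C^d$, $d\ge2$. For $s>0$ let $\HH_s$ be the Hilbert space of holomorphic functions on $\B$ with reproducing kernel $(1-\langle z,w\rangle)^{-s}$. The values $s=1$, $s=d$ and $s=d+1$ give the Drury--Arveson space $H^2_d$, the Hardy space and the Bergman space. By a submodule we mean a closed subspace $\HM$ that is invariant under multiplication by $z_1,\dots,z_d$. It is essentially normal if these multiplication operators on $\HM$ have compact self-commutators. For $\lambda\in\B$, let $h_0(\HM,\lambda),\dots,h_d(\HM,\lambda)$ be the dimensions of the Koszul homology spaces of $z-\lambda$ acting on $\HM$. They are numbered so that
\[
h_0(\HM,\lambda)=\dim \HM\big/\big((z_1-\lambda_1)\HM+\dots+(z_d-\lambda_d)\HM\big).
\]
If all of them are finite, $\HM$ is Fredholm at $\lambda$, with index
\[
\ind(\HM,\lambda)=\sum_{i=0}^d(-1)^ih_i(\HM,\lambda).
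\]
With this choice of sign the whole space has index $1$.

In one variable the index is $\dim\HM/z\HM$. It equals $1$ for every nonzero submodule of the Hardy space, by Beurling's theorem, while in the Bergman space it takes every positive value (\cite{ABFP,He,HRS}). In several variables, Gleason, Richter and Sundberg \cite{GRS} proved that a nonzero submodule of $H^2_d$ has index $1$ at every point of $\B$ where it is Fredholm. They reached the same conclusion in the Hardy and Bergman spaces for submodules that contain a nonzero bounded function. This leaves the problem of whether the Hardy space of the ball obeys the index formula without that hypothesis, as it does for $d=1$, and if not, which indices occur. A related question of Douglas \cite[Section 1.5]{D2} is whether a finitely generated submodule of a module such as the Hardy module can have $h_0\ge2$ at every point of the ball.

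The closest result that we know concerns the bidisk. Luo, Yang and Zu \cite[Theorem F]{LYZ} recently found a submodule $\HM$ of $H^2(\mathbb D^2)$ that does not vanish at the origin, contains no nonzero bounded function, and has $\dim\HM\ominus(z_1\HM+z_2\HM)=2$. In their example $z_1\HM+z_2\HM$ is not closed, so the index at the origin is undefined. We know of no earlier submodule of the Hardy space of the ball with index different from $1$, and of no nonzero submodule of any $\HH_s$ with index zero or negative. The following theorem solves the problem for all $s$.

\begin{theorem}\label{main}
Let $d\ge2$.

(i) If $s>1$, then for every $k\in\Z$ there is an essentially normal submodule $\HM$ of $\HH_s$, without common zeros in $\B$, which is Fredholm with index $k$ at every $\lambda\in\B$. If $k\ge1$, one can also arrange that $h_0(\HM,\lambda)=k$ and $h_i(\HM,\lambda)=0$ for all $i\ge1$ and all $\lambda\in\B$.

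(ii) If $0<s\le1$, then every nonzero submodule of $\HH_s$ has index $1$ at each point of $\B$ where it is Fredholm.
\end{theorem}

Part (i) is the new statement. Part (ii) is essentially contained in \cite{GRS}, and a short proof is included. We construct the annihilator of $\HM$ from lacunary series of functionals, each of which lives on a complex line. The restriction of $\HH_s$ to a line is a weighted Bergman space exactly when $s>1$. Lacunary series were used to produce subspaces of large index in one variable by Borichev \cite{Bo} and by Abakumov and Borichev \cite{AB}, and restriction to a family of disks also underlies the example in \cite{LYZ}.

Section 2 collects facts about the Koszul complex. In Section 3 we build three modules of functions on the sphere, whose homology lies in degrees $0$, $1$ and $d-1$. In Section 4 we embed them in the dual of $\HH_s$ and prove Theorem \ref{main} in a more precise form (Theorem \ref{betti}). The question of Douglas is answered in Corollary \ref{cor}.

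\section{Koszul complex}

A module is a Hilbert space $\HR$ with commuting bounded operators $Z_1,\dots,Z_d$. Let $\iota_j$ be contraction with the $j$-th basis vector on the exterior algebra $\Lambda=\bigoplus_i\Lambda^i$ of $\C^d$. The Koszul differential on $\HR\otimes\Lambda$ is
\[
\partial_\lambda=\sum_j(Z_j-\lambda_j)\otimes\iota_j .
\]
Its homology at $\HR\otimes\Lambda^i$ is denoted by $H_i(\HR,\lambda)$, and $h_i=\dim H_i$. We use the following standard facts (\cite{Cu,EP}).

A short exact sequence of modules gives a long exact sequence in homology. The Fredholm points form an open set, on which the index is locally constant and the differentials have closed range. The space $\HR^*$ of bounded linear functionals is a module under $(z_j\phi)(x)=\phi(Z_jx)$, and at a Fredholm point
\begin{equation}\label{dual}
h_i(\HR^*,\lambda)=h_{d-i}(\HR,\lambda).
\end{equation}

We call $\HR$ \emph{essentially spherical} if it is essentially normal and $\sum Z_j^*Z_j-I$ is compact. This property passes to $\HR^*$ and to finite direct sums. By Fuglede's theorem it implies that all $[Z_i^*,Z_j]$ are compact. Hence $\partial_\lambda\partial_\lambda^*+\partial_\lambda^*\partial_\lambda$ agrees with $\sum(Z_j-\lambda_j)^*(Z_j-\lambda_j)\otimes I$ modulo compact operators. So an essentially spherical module is Fredholm on all of $\B$, with constant index.

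The first lemma is well known.

\begin{lemma}\label{reduce}
Let $\HR$ be essentially spherical, and let $\HM$ be a submodule with orthogonal projection $\Pi$. If $\HM$ or $\HR/\HM$ is essentially normal, then all $(I-\Pi)Z_j^*\Pi$ are compact. If these operators are compact, then $\HM$ and $\HR/\HM$ are essentially spherical.
\end{lemma}

\begin{proof}
Write $Z_j=\left(\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right)$ on $\HM\oplus\HM^\perp$. The diagonal entries of $[Z_j^*,Z_j]$ are $[A^*,A]-BB^*$ and $[C^*,C]+B^*B$. This proves the first assertion. If every $B$ is compact, the tuple is block diagonal modulo compact operators, which proves the second.
\end{proof}

We shall also use a theorem of Douglas.

\begin{theorem}[{\cite[Theorem 1]{D1}}]\label{douglas}
If a bounded module map between essentially normal modules has closed range, then its kernel and its range are essentially normal.
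\end{theorem}

\begin{lemma}\label{circ}
Let $T$ be a bounded operator on an orthogonal sum $\bigoplus_{m\in\Z}\HR_m$ with $T\HR_m\subseteq\HR_{m-1}$. If the essential norm of $T$ is less than $1$, then $I-T$ is invertible.
\end{lemma}

\begin{proof}
The operators $T$ and $e^{i\theta}T$ are unitarily equivalent, so the spectrum of $T$ is rotation invariant. Spectral points of modulus greater than the essential norm are isolated. Hence there are none.
\end{proof}

\begin{prop}\label{poly}
Let $\HR$ be the completion of $\C[z_1,\dots,z_d]$ in an inner product for which homogeneous polynomials of different degrees are orthogonal. If $\HR$ is an essentially spherical module, then for all $\lambda\in\B$ we have $h_0(\HR,\lambda)=1$ and $h_i(\HR,\lambda)=0$ for $i\ge1$.
\end{prop}

\begin{proof}
Put $\partial=\partial_0$ and $\Box=\partial\partial^*+\partial^*\partial$. Then $\Box-I$ is compact, and $\Box$ preserves both the polynomial degree and the exterior degree. The Koszul complex of the polynomial ring is exact except for the constants in exterior degree $0$. Hence $\ker\Box=\C1$, and the index of $\HR$ is $1$.

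Let $\pi$ be the projection onto $\C1$. Let $G$ be the inverse of $\Box$ on $(\C1)^\perp$, extended by zero, and put $\eta=\partial^*G$. Then $\partial\eta+\eta\partial=I-\pi$, and $\eta-\partial^*$ is compact. With $\iota_\lambda=I\otimes\sum\lambda_j\iota_j$ we get
\[
F:=\partial_\lambda\eta+\eta\partial_\lambda=I-\pi-T,\qquad T=\iota_\lambda\eta+\eta\iota_\lambda .
\]
The operator $T$ lowers the polynomial degree by one and equals $\sum\lambda_jZ_j^*\otimes I$ modulo compact operators. Its essential norm is therefore at most $|\lambda|$. By Lemma \ref{circ}, $F$ is invertible on $\HR\otimes\Lambda^i$ for $i\ge1$.

Let $c$ be a cycle of degree $i\ge2$, and write $c=Fc'$. Since $F$ commutes with $\partial_\lambda$, we have $\partial_\lambda c'=0$, and so $c=\partial_\lambda\eta c'$. Thus $h_i=0$ for $i\ge2$, and $h_0-h_1=1$. The polynomials are dense and $\partial_\lambda$ has closed range, so $h_0\le1$. It follows that $h_0=1$ and $h_1=0$.
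\end{proof}

Let $\HH(a)$ be the space with kernel $\sum_{n\ge0}a_n\langle z,w\rangle^n$, where $a_n>0$ and $a_{n+1}/a_n\to1$. Its multiplication tuple is unitarily equivalent to a compact perturbation of that of $H^2_d$, so $\HH(a)$ is essentially spherical by \cite{Ar}. Thus Proposition \ref{poly} applies to $\HH(a)$, and in particular to every $\HH_s$.

\section{Modules on the sphere}

The modules of this section do not depend on $s$. Their norms are sums of squares of point evaluations of tangential derivatives, and this is what will allow us to embed them. The letter $C$ denotes constants that depend only on $d$ and on any subscripts shown.

\subsection{Sampling norms}
Let $S=\partial\B$, let $\sigma$ be normalized surface measure, and let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$. Let $\HA$ be the space of restrictions to $S$ of polynomials in $z$ and $\bar z$. It is the orthogonal sum of the spaces $V_{p,q}$ of spherical harmonics of bidegree $(p,q)$ (\cite[Chapter 12]{Ru}), and we write $x=\sum x_{p,q}$ accordingly. Put
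\[
\HA_m=\bigoplus_{p-q=m}V_{p,q}\quad(m\in\Z),\qquad P_m=V_{m,0}\quad(m\ge0),\qquad P_m=0\quad(m<0).
\]

The vector fields $L_{ij}=z_i\,\partial/\partial\bar z_j-z_j\,\partial/\partial\bar z_i$, $i<j$, are tangent to $S$. They commute with each other and with multiplication by holomorphic polynomials, and they map $V_{p,q}$ into $V_{p+1,q-1}$. For $x\in V_{p,q}$, Lagrange's identity gives $\sum|L_{ij}x|^2=|\bar\partial x|^2-q^2|x|^2$ on $S$, and hence
\[
\sum_{i<j}\|L_{ij}x\|_2^2=q(p+d-1)\|x\|_2^2
\]
(see \cite{F1}). Let $D^Nx$ be the vector of all ordered products of $N$ of these fields applied to $x$, with $D^0x=x$. Then
\begin{equation}\label{cN}
\|D^Nx\|_2^2=\sum_{p,q}c_N(p,q)\|x_{p,q}\|_2^2,\qquad c_N(p,q)=\prod_{r=0}^{N-1}(q-r)(p+r+d-1).
\end{equation}
Since $uv\ge u+v-1$ for $u,v\ge1$,
\begin{equation}\label{gain}
c_{N+j}(p,q)\ge(p+q)^j\,c_N(p,q)\qquad\text{if }q\ge N+j.
\end{equation}

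The function $\rho(z,\zeta)=(1-|\langle z,\zeta\rangle|^2)^{1/2}$ is a metric on the set of complex lines. A $\rho$-ball of radius $r\le1$ in $S$ has measure $r^{2d-2}$. Choose finite sets $X_0\subseteq X_1\subseteq\cdots\subseteq S$ such that $X_g$ is a maximal $2^{-g}$-separated set for $\rho$. Partition $S$ into Borel sets $\Delta_\zeta$, $\zeta\in X_g$, with $\Delta_\zeta$ inside the $\rho$-ball of radius $2^{-g}$ about $\zeta$. Put $\mu_g=\sum_{\zeta\in X_g}\sigma(\Delta_\zeta)\delta_\zeta$. Comparison of volumes shows that every $\rho$-ball $B$ of radius $r$ satisfies
\begin{equation}\label{balls}
\mu_g(B)\le(r+2^{-g})^{2d-2},\qquad \#(X_g\cap B)\le(2^{g+1}r+1)^{2d-2}.
\end{equation}

Set $\kappa=2d+2$ and
\[
E_N(x)=\sum_{p,q}(p+q+1)^\kappa c_N(p,q)\|x_{p,q}\|_2^2 .
\]
A vector-valued spherical harmonic $f$ of degree $\ell$ has supremum at most $C(\ell+1)^{d-1}\|f\|_2$. By Bernstein's inequality on great circles, its Lipschitz constant is at most $C(\ell+1)^d\|f\|_2$. Let $x\in\HA_m$. By the Cauchy--Schwarz inequality, the supremum and the Lipschitz constant of $D^Nx$ are at most $CE_N(x)^{1/2}$. Moreover $|D^Nx|$ is invariant under $z\mapsto e^{i\theta}z$. Therefore
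\begin{equation}\label{sob}
\sup_S|D^Nx|^2\le CE_N(x),\qquad
\Big|\int|D^Nx|^2d\mu_g-\|D^Nx\|_2^2\Big|\le C2^{-g}E_N(x),
\end{equation}
with $C$ independent of $N$, $m$ and $g$.

Let $g_0\ge10$ be an integer, to be fixed in Lemma \ref{sample}. Put
\[
\Gamma=\{(N,g)\in\Z^2:N\ge0,\ g\ge g_0,\ g\ge N^3\},\qquad w_{N,g}(K)=\max(g,K)^{-N-2},
\]
where $K\ge g_0$ is an integer. For $x\in\HA_m$ define
\[
\|x\|_K^2=\sum_{(N,g)\in\Gamma}w_{N,g}(K)\int|D^Nx|^2d\mu_g ,
\]
and let $[x]_K^2$ be the same sum restricted to $N\ge1$. The sums converge because $D^Nx=0$ for large $N$. Passing from $K$ to $K+1$ changes only the finitely many weights with $g\le K$. For these $N\le K^{1/3}$, so
\begin{equation}\label{slow}
1\le\frac{w_{N,g}(K)}{w_{N,g}(K+1)}\le\exp(3K^{-2/3})\le2\qquad\text{for all }(N,g)\in\Gamma.
\end{equation}
We say that $K$ is \emph{compatible} with $m$ if $g_0\le K\le g_0+\log_2(1+|m|)$.

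The first lemma compares these norms with unitarily invariant ones. For $\nu\in\{0,1\}$, let $\Gamma_m^\nu$ be the set of $(N,g)\in\Gamma$ with $N\ge\nu$ and, in case $m>0$, with $g\ge2\kappa\log_2(2m+2)$.

\begin{lemma}\label{sample}
If $g_0$ is large enough, depending only on $d$, then the following holds. Let $K$ be compatible with $m$, let $\nu\in\{0,1\}$, and put $W(p,q)=\sum_{\Gamma_m^\nu}w_{N,g}(K)c_N(p,q)$. Then for $x\in\HA_m$,
\[
\frac12\sum_{p,q}W(p,q)\|x_{p,q}\|_2^2\le\sum_{\Gamma^\nu_m}w_{N,g}(K)\int|D^Nx|^2d\mu_g\le\frac32\sum_{p,q}W(p,q)\|x_{p,q}\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $p-q=m$, $\ell=p+q$ and $(N,g)\in\Gamma_m^\nu$. We claim that
\begin{equation}\label{absorb}
2^{-g/2}(\ell+1)^\kappa w_{N,g}(K)c_N(p,q)\le CW(p,q),
\end{equation}
with $C$ independent of $g_0$. This is clear if $(\ell+1)^\kappa\le2^{g/2}$.

Suppose then that $\ell+1>2^{g/(2\kappa)}$. We have $\ell\ge2m$, by the definition of $\Gamma^\nu_m$ when $m>0$ and trivially otherwise. So $q=(\ell-m)/2\ge\ell/4$. Put $j=\kappa+1$. Since $N\le g^{1/3}$, we get $q\ge N+j$ provided $g_0$ is large.

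Let $g'=\max(g,(N+j)^3)$, so that $(N+j,g')\in\Gamma_m^\nu$. Put $u=\max(g,K)$ and $u'=\max(g',K)$. Then
\[
\frac{u'}{u}\le\frac{g'}{g}\le\Big(\frac{N+j}{\max(N,1)}\Big)^3,
\]
and hence $(u'/u)^{N+j+2}\le C$. Also $u\le(2\kappa+1)\log_2(\ell+1)$, because $g_0\le g\le2\kappa\log_2(\ell+1)$ and $|m|\le\ell$. Consequently
\[
w_{N,g}(K)=u^j(u'/u)^{N+j+2}\,w_{N+j,g'}(K)\le C\log^j(\ell+1)\,w_{N+j,g'}(K).
\]
By \eqref{gain}, $c_N(p,q)\le\ell^{-\kappa-1}c_{N+j}(p,q)$. Multiplying the last two inequalities proves \eqref{absorb}.

By \eqref{cN}, \eqref{sob} and \eqref{absorb}, the middle sum in the lemma differs from $\sum W(p,q)\|x_{p,q}\|_2^2$ by at most
\[
C\sum_{g\ge g_0}(g^{1/3}+1)2^{-g/2}\ \sum_{p,q}W(p,q)\|x_{p,q}\|_2^2 .
\]
The factor in front is at most $1/2$ for large $g_0$.
\end{proof}

From now on $g_0$ is fixed.

\begin{corollary}\label{lower}
Let $K$ be compatible with $m$, and let $x\in\HA_m$.

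(i) We have $\|x\|_2^2\le C\log^2(2+|m|)\|x\|_K^2$, and for $N\ge1$,
\[
\|D^Nx\|_2^2\le C_N\log^{N+2}(2+|m|)\,[x]_K^2 .
\]

(ii) If $N\ge0$, $j\ge1$ and $m\le-(N+\kappa+j+1)$, then
\[
\sup_S|D^Nx|^2\le C_{N,j}|m|^{-j}[x]_K^2 .
\]
\end{corollary}

\begin{proof}
For (i), keep in $W$ only the term $(N,g)\in\Gamma^\nu_m$ with the smallest $g$. For this term $\max(g,K)\le C_N\log(2+|m|)$.

In (ii), every component of $x$ has $q\ge|m|$. So \eqref{gain} gives
\[
E_N(x)\le C|m|^{-j-1}\|D^{N+\kappa+j+1}x\|_2^2 ,
\]
and the assertion follows from \eqref{sob} and (i).
\end{proof}

For large positive $m$, the coarse sets $X_g$ are not covered by Lemma \ref{sample}. They are handled by interpolation.

\begin{lemma}\label{interp}
Let $q\ge0$, and let $m$ be sufficiently large. For every $f\in V_{m+q,q}$ there is $h\in P_m$ such that $\int|f-h|^2d\mu_g\le C_q\|f\|_2^2$ for all $g\ge0$.
\end{lemma}

\begin{proof}
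The reproducing kernel of $V_{m+q,q}$ is (\cite{F2})
\[
(\dim V_{m+q,q})\,\langle z,\zeta\rangle^m\,{}_2F_1\big(-q,\,m+q+d-1;\,d-1;\,\rho(z,\zeta)^2\big).
\]
Its modulus is at most
\[
C_qm^{d-1}(1+m\rho^2)^qe^{-m\rho^2/2}\le C_qm^{d-1}e^{-m\rho^2/4}.
\]
The $\sigma$-integral of the right side is bounded in $m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{submean}
|f(\zeta)|^2\le C_qm^{d-1}\int e^{-m\rho(z,\zeta)^2/4}|f(z)|^2d\sigma(z).
\end{equation}

Choose $R=R(d)\ge1$ with $\sum_{j\ge1}(2j+3)^{2d-2}e^{-R^2j^2/2}\le\frac12$. For $m\ge R^2$ choose $g_1\ge0$ with $Rm^{-1/2}\le2^{-g_1}<2Rm^{-1/2}$. Summing over annuli and using \eqref{balls}, we find for every $z\in S$ that
\[
\sum_{\zeta\in X_{g_1}}e^{-m\rho(z,\zeta)^2/4}\le C,\qquad
\int e^{-m\rho(z,\zeta)^2/4}d\mu_g(\zeta)\le Cm^{1-d}\quad(g\ge g_1).
\]
Together with \eqref{submean} this gives
\begin{equation}\label{carl}
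\sum_{\zeta\in X_{g_1}}|f(\zeta)|^2\le C_qm^{d-1}\|f\|_2^2,\qquad
\int|f|^2d\mu_g\le C_q\|f\|_2^2\quad(g\ge g_1).
\end{equation}

By \eqref{balls} and the choice of $R$, the Hermitian matrix $(\langle\zeta',\zeta\rangle^m)_{\zeta',\zeta\in X_{g_1}}$ is within $1/2$ of the identity in norm. So there is $h=\sum_{\zeta\in X_{g_1}}b_\zeta\langle\cdot,\zeta\rangle^m$ with $h=f$ on $X_{g_1}$. Since $(\dim P_m)\langle z,\zeta\rangle^m$ is the kernel of $P_m$,
\[
\|h\|_2^2\le\frac2{\dim P_m}\sum_{\zeta\in X_{g_1}}|f(\zeta)|^2\le C_q\|f\|_2^2 .
\]
For $g\le g_1$ the function $f-h$ vanishes on $X_g$. For $g>g_1$, apply \eqref{carl} to $f$ and, with $q=0$, to $h$.
\end{proof}

We can now bound the distance to the holomorphic polynomials.

\begin{prop}\label{poincare}
If $K$ is compatible with $m$ and $x\in\HA_m$, then
\[
[x]_K\le\inf_{h\in P_m}\|x-h\|_K\le C[x]_K .
\]
\end{prop}

\begin{proof}
We have $[x-h]_K=[x]_K$ and $\sum_gw_{0,g}(K)\le1$. So it is enough to find $h\in P_m$ with $\sup_g\int|x-h|^2d\mu_g\le C[x]_K^2$. We may assume that $x$ has no component in $P_m$.

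If $m$ is large and negative, take $h=0$ and use Corollary \ref{lower}(ii).

For each fixed $m$, only finitely many components have $1\le q<\kappa$. Hence \eqref{gain} gives $E_0(x)\le C_m(\|Dx\|_2^2+\|D^\kappa x\|_2^2)$. By \eqref{sob} and Corollary \ref{lower}(i), the choice $h=0$ works for any fixed finite set of values of $m$.

Finally, let $m$ be large and positive. Apply Lemma \ref{interp} to $x_{m+q,q}$ for $1\le q\le\kappa$, and let $h$ be the sum of the resulting polynomials. Put $x'=\sum_{q>\kappa}x_{m+q,q}$. By \eqref{sob} and \eqref{gain},
\[
\int|x-h|^2d\mu_g\le C\sum_{q=1}^\kappa\|x_{m+q,q}\|_2^2+CE_0(x')\le\frac Cm\big(\|Dx\|_2^2+\|D^{\kappa+1}x\|_2^2\big).
\]
The right side is at most $C[x]_K^2$ by Corollary \ref{lower}(i).
\end{proof}

\subsection{Three modules}
Call an integer-valued function $K$ on $\Z$ \emph{admissible} if $K(m)$ is compatible with $m$ for every $m$, $|K(m+1)-K(m)|\le1$, and $K(m)\to\infty$ as $|m|\to\infty$. Fix such a function. Let $\HS=\bigoplus_m\HS_m$ be the completion of $\HA$ in the norm
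\[
\Big\|\sum_mx_m\Big\|^2=\sum_m\|x_m\|^2_{K(m)},\qquad x_m\in\HA_m .
\]
Let $Z_j$ and $Y_j$ denote multiplication by $z_j$ and by $\bar z_j$.

\begin{lemma}\label{acyclic}
The operators $Z_j$ and $Y_j$ are bounded on $\HS$, and $Y_j-Z_j^*$ is compact. The module $\HS$ is essentially spherical, and $H_i(\HS,\lambda)=0$ for all $i$ and all $\lambda\in\B$.
\end{lemma}

\begin{proof}
We have $D^N(z_jx)=z_jD^Nx$, so $Z_j$ is bounded by \eqref{slow}. Each $L_{ab}\bar z_j$ is holomorphic, and $|D\bar z_j|^2=1-|z_j|^2\le1$. Hence Leibniz's rule gives
\[
D^N(\bar z_jx)=\bar z_jD^Nx+r_N,\qquad r_0=0,\qquad |r_N|\le N|D^{N-1}x|.
\]
If $(N,g)\in\Gamma$ and $N\ge1$, then $(N-1,g)\in\Gamma$, and for every $k\ge g_0$,
\[
N^2w_{N,g}(k)\le\max(g,k)^{-1/3}w_{N-1,g}(k).
\]
Therefore
\[
\sum_\Gamma w_{N,g}(k)\int|r_N|^2d\mu_g\le\varepsilon_k(x)^2:=\sum_\Gamma\max(g,k)^{-1/3}w_{N,g}(k)\int|D^Nx|^2d\mu_g .
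\]
Since $\varepsilon_k(x)\le k^{-1/6}\|x\|_k$, the operator $Y_j$ is bounded. The seminorm $\varepsilon_k$ is also compact relative to $\|\cdot\|_k$ on each $\HA_m$. Indeed, the terms with $g\le G$ have finite rank, and the others contribute at most $G^{-1/3}\|x\|_k^2$.

Let $x\in\HA_m$, $y\in\HA_{m-1}$, $k=K(m-1)$ and $k'=K(m)$. Then
\[
\langle(Y_j-Z_j^*)x,y\rangle=\big(\langle\bar z_jx,y\rangle_k-\langle x,z_jy\rangle_k\big)+\big(\langle x,z_jy\rangle_k-\langle x,z_jy\rangle_{k'}\big).
\]
The first bracket is at most $\varepsilon_k(x)\|y\|_k$ in modulus. By \eqref{slow}, the second is a form of finite rank and of norm $O(k^{-2/3})$. So each block $\HS_m\to\HS_{m-1}$ of $Y_j-Z_j^*$ is compact, and the norms of the blocks tend to $0$ as $|m|\to\infty$. Thus $Y_j-Z_j^*$ is compact.

All the $Y_i$ and $Z_j$ commute, and $\sum Y_jZ_j=I$. Hence $\HS$ is essentially spherical. For $\lambda\in\B$ the operator
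\[
U=\sum_jY_j(Z_j-\lambda_j)=I-\sum_j\lambda_jY_j
\]
is invertible by Lemma \ref{circ}. So $\sum_jU^{-1}Y_j\otimes\iota_j^*$ is a contracting homotopy for $\partial_\lambda$.
\end{proof}

Let $\HP$ be the closure in $\HS$ of the holomorphic polynomials, and put $\HQ=\HS/\HP$. Let $\HN$ be the closure of
\[
\bigoplus_{p\ge1,\ q\ge0}V_{p,q}=\Big\{x\in\HA:\int xh\,d\sigma=0\text{ for all }h\in\C[z_1,\dots,z_d]\Big\}.
\]
The second description shows that $\HN$ is a submodule.

\begin{prop}\label{three}
The modules $\HP$, $\HQ$ and $\HN$ are essentially spherical. At every $\lambda\in\B$,
\[
h_0(\HP,\lambda)=h_1(\HQ,\lambda)=h_{d-1}(\HN,\lambda)=1,
\]
and all their other homology spaces vanish.
\end{prop}

\begin{proof}
Let $h\in P_m$ and $k=K(m-1)$. Then $|D(\bar z_jh)|\le|h|$, and $D^N(\bar z_jh)=0$ for $N\ge2$. By Proposition \ref{poincare},
\[
\operatorname{dist}(Y_jh,\HP)\le C[\bar z_jh]_k\le Ck^{-1/2}\|h\|_k .
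\]
Each $P_m$ is finite dimensional, so $Y_j$ leaves $\HP$ invariant modulo compact operators. By Lemmas \ref{acyclic} and \ref{reduce}, $\HP$ and $\HQ$ are essentially spherical. Proposition \ref{poly} gives the homology of $\HP$. Since $\HS$ has no homology, the long exact sequence gives $H_0(\HQ,\lambda)=0$ and $H_{i+1}(\HQ,\lambda)\cong H_i(\HP,\lambda)$.

We turn to $\HN$. It contains $\HS_m$ for $m>0$. For $m\le0$, the functionals $\phi_h(x)=\int xh\,d\sigma$ with $h\in P_{-m}$ are bounded on $\HS_m$ by Corollary \ref{lower}(i). Their common kernel is $\HN\cap\HS_m$, which therefore has finite codimension in $\HS_m$.

Let $m\le0$, $q=1-m$ and $x\in\HN\cap\HA_m$. Let $y$ be the component of $\bar z_jx$ in $V_{0,q}$, so that $\bar z_jx-y\in\HN$. For $h\in P_q$ we have
\[
\bar z_jh=\frac1{q+d-1}\frac{\partial h}{\partial z_j}+h_j,\qquad h_j\in V_{q,1},\qquad\sum_j\|h_j\|_2^2=\frac{d-1}{q+d-1}\|h\|_2^2 .
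\]
Hence $\int yh\,d\sigma=\int x\bar z_jh\,d\sigma=\int x_{1,q}h_j\,d\sigma$. Taking $h=\bar y$ gives
\[
\|y\|_2^2\le\frac{d-1}{q+d-1}\|x_{1,q}\|_2^2 .
\]
In degrees $m$ and $m-1$ we have $\Gamma^0_m=\Gamma^0_{m-1}=\Gamma$, so Lemma \ref{sample} estimates the full norms of $x$ and $y$. Using $c_N(0,q)\le c_N(1,q)$ and \eqref{slow}, we obtain
\[
\operatorname{dist}(Y_jx,\HN)^2\le\|y\|^2\le\frac{6(d-1)}{q+d-1}\|x\|^2 .
\]
So $Y_j$ leaves $\HN$ invariant modulo compact operators, and $\HN$ and $\HS/\HN$ are essentially spherical.

The dual module $(\HS/\HN)^*$ is the closure of the functionals $\phi_h$, $h\in\C[z_1,\dots,z_d]$. We have $z_j\phi_h=\phi_{z_jh}$, and different degrees are orthogonal. Thus Proposition \ref{poly} applies to $(\HS/\HN)^*$. By \eqref{dual}, $\HS/\HN$ has one-dimensional homology in degree $d$ and none in other degrees. The long exact sequence gives $H_i(\HN,\lambda)\cong H_{i+1}(\HS/\HN,\lambda)$, which finishes the proof.
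\end{proof}

\section{Fredholm index}

\subsection{Spaces larger than $H^2_d$}
In this subsection $\HH=\HH(a)$, where for some $\gamma>0$
\begin{equation}\label{hyp}
1\le\frac{a_{n+1}}{a_n}\le1+\frac\gamma{n+1}\quad(n\ge0),\qquad a_n\to\infty .
\end{equation}
For $\HH_s$ the ratio is $1+(s-1)/(n+1)$, so \eqref{hyp} holds when $s>1$. Note that \eqref{hyp} implies $a_{n+j}/a_n\le(1+j/n)^\gamma$ for $n\ge1$ and $j\ge0$.

Let $f=\sum f_n$ be the homogeneous expansion of $f\in\HH$. For $\zeta\in S$ define $e_{n,\zeta}\in\HH^*$ by $e_{n,\zeta}(f)=f_n(\zeta)$, with $e_{n,\zeta}=0$ for $n<0$. Then
\begin{equation}\label{en}
\|e_{n,\zeta}\|^2=a_n\ \ (n\ge0),\qquad z_je_{n,\zeta}=\zeta_je_{n-1,\zeta},\qquad e_{n,\zeta}\perp e_{n',\zeta'}\ \ (n\ne n').
\end{equation}

\begin{prop}\label{embed}
Let $r_0,r_1\ge0$ be integers, not both zero. There are an admissible function $K$ and a bounded module map $\Phi:\HS^{r_0}\oplus\HQ^{r_1}\to\HH^*$ which is bounded below.
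\end{prop}

\begin{proof}
Put $\HX_m=\HA_m^{r_0}\oplus(\HA_m/P_m)^{r_1}$. For $x\in\HX_m$, let $|x|_k^2$ be the sum of $\|\cdot\|_k^2$ over the first $r_0$ components and of $[\cdot]_k^2$ over the others. By Proposition \ref{poincare}, for any admissible $K$ the norm of $\HS^{r_0}\oplus\HQ^{r_1}$ is equivalent to
\[
|x|=\Big(\sum_m|x_m|^2_{K(m)}\Big)^{1/2}.
\]
We work with this norm.

For each $k\ge g_0$, the difference $|x|_k^2-|x|_{k+1}^2$ is a finite nonempty sum of terms $|\varphi(x)|^2$. Here $\varphi(x)$ is a constant times the value, at a point of $S$, of one entry of $D^N$ applied to one component of $x$. These functionals do not depend on $m$. List all of them as $\varphi_1,\varphi_2,\dots$ in order of increasing $k$, and let $k(t)$ and $\zeta^t\in S$ be the integer and the point that belong to $\varphi_t$. Then $k(1)=g_0$, $k(t+1)-k(t)\in\{0,1\}$ and $k(t)\to\infty$. Since $|x|_k\to0$ as $k\to\infty$, we have for $x\in\HX_m$
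\begin{equation}\label{tail}
|x|_k^2=\sum_{k(t)\ge k}|\varphi_t(x)|^2,\qquad\varphi_t(z_jx)=\zeta^t_j\varphi_t(x).
\end{equation}

Put $\epsilon_t=2^{-t-2}$ and $n_0=0$. Choose integers $n_t>\max(3n_{t-1},2^t)$ in turn, so large that
\begin{itemize}
\item[(a)] $a_{n_t-m}\ge\frac12a_{n_t}$ whenever $|m|\le n_{t-1}$;
\item[(b)] $a_{2n_{t-1}}\le\epsilon_t^2a_{n_t}$;
\item[(c)] $(2|m|)^\gamma|\varphi_t(x)|^2\le\epsilon_t^2|x|_k^2$ whenever $m<-n_t$, $x\in\HX_m$ and $k$ is compatible with $m$.
\end{itemize}
Conditions (a) and (b) can be met by \eqref{hyp}, and (c) by Corollary \ref{lower}(ii).

Let $t(m)$ be the least $t\ge1$ with $n_t\ge|m|$, and set $K(m)=k(t(m))$. Then
\[
K(m)\le g_0+t(m)-1\le g_0+\log_2(1+|m|),
\]
and $K$ is admissible. For $x\in\HX_m$ define
\begin{equation}\label{Phi}
\Phi x=\sum_{t:\,n_t\ge m}a_{n_t}^{-1/2}\varphi_t(x)\,e_{n_t-m,\zeta^t}.
\end{equation}
The terms are orthogonal, and the $t$-th has squared norm $b_t(m)|\varphi_t(x)|^2$, where $b_t(m)=a_{n_t-m}/a_{n_t}$. For fixed $m$ these ratios are bounded, so the series converges. Extend $\Phi$ linearly to $\bigoplus_m\HX_m$. By \eqref{en} and \eqref{tail}, $\Phi(z_jx)=z_j\Phi x$.

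Call the pair $(t,m)$ \emph{principal} if $2n_{t-1}<n_t-m\le2n_t$. Let $\Phi_0$ be the part of \eqref{Phi} that comes from principal pairs. For $t\ge1$ let $\Phi_t$ be the part that comes from the other pairs with first entry $t$. Thus $\Phi=\Phi_0+\sum_{t\ge1}\Phi_t$.

Distinct principal pairs have distinct values of $n_t-m$. So for $x=\sum x_m$,
\[
\|\Phi_0x\|^2=\sum_{(t,m)\text{ principal}}b_t(m)|\varphi_t(x_m)|^2 .
\]
If $(t,m)$ is principal, then $|m|\le n_t$, and hence $k(t)\ge K(m)$ and $b_t(m)\le2^\gamma$. By \eqref{tail}, $\|\Phi_0x\|^2\le2^\gamma|x|^2$. Conversely, if $k(t)>K(m)$, then $t>t(m)$ and $|m|\le n_{t-1}$. In that case $(t,m)$ is principal, and $b_t(m)\ge\frac12$ by (a). Using \eqref{tail} and \eqref{slow} we get
\[
\|\Phi_0x\|^2\ge\frac12\sum_m|x_m|^2_{K(m)+1}\ge\frac14|x|^2 .
\]

For $t\ge1$, the map $\Phi_t$ sends different degrees $m$ to orthogonal vectors, and two kinds of degree contribute. If $0\le n_t-m\le2n_{t-1}$, then $0<m\le n_t$. So $k(t)\ge K(m)$, which gives $|\varphi_t(x_m)|\le|x_m|_{K(m)}$, while $b_t(m)\le\epsilon_t^2$ by (b). If $m<-n_t$, then $b_t(m)\le(2|m|)^\gamma$, and (c) applies. In both cases
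\[
b_t(m)|\varphi_t(x_m)|^2\le\epsilon_t^2|x_m|^2_{K(m)} .
\]
Hence $\|\Phi_tx\|\le\epsilon_t|x|$. Since $\sum\epsilon_t=\frac14$, we conclude that
\[
\tfrac14|x|\le\|\Phi x\|\le\big(2^{\gamma/2}+\tfrac14\big)|x| .
\]
So $\Phi$ extends to the required map.
\end{proof}

The embedding lets us prescribe three of the homology spaces.

\begin{theorem}\label{betti}
Let $d\ge2$, let $\HH=\HH(a)$ satisfy \eqref{hyp}, and let $u,v,w\ge0$ be integers. There is an essentially normal submodule $\HM$ of $\HH$, without common zeros in $\B$, such that for every $\lambda\in\B$
\[
\sum_{i=0}^dh_i(\HM,\lambda)\,\tau^i=1+u+v\,\tau^{d-2}+w\,\tau^{d-1}
\]
as polynomials in $\tau$.
\end{theorem}

\begin{proof}
If $u=v=w=0$, take $\HM=\HH$. Otherwise apply Proposition \ref{embed} with $r_0=u+w$ and $r_1=v$. Let
\[
\HR=\HN^u\oplus\HP^w\oplus\HQ^v\subseteq\HS^{u+w}\oplus\HQ^v,\qquad
\HM=\{f\in\HH:(\Phi x)(f)=0\text{ for all }x\in\HR\}.
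\]
Since $\Phi\HR$ is a closed submodule of $\HH^*$, the space $\HM$ is a submodule and $(\HH/\HM)^*=\Phi\HR$.

Both $\HR$ and $\HH^*$ are essentially normal, so $\Phi\HR$ is essentially normal by Theorem \ref{douglas}. Hence so is $\HH/\HM$, and by Lemma \ref{reduce} so is $\HM$.

The modules $\Phi\HR$ and $\HR$ are similar. By Proposition \ref{three} and \eqref{dual},
\[
\sum_ih_i(\HH/\HM,\lambda)\,\tau^i=u\,\tau+v\,\tau^{d-1}+w\,\tau^d .
\]
In particular $H_0(\HH/\HM,\lambda)=0$. This means that $\HM+\sum(z_j-\lambda_j)\HH=\HH$, so $\lambda$ is not a common zero of $\HM$. By Proposition \ref{poly}, the long exact sequence of $0\to\HM\to\HH\to\HH/\HM\to0$ reduces to isomorphisms $H_i(\HM,\lambda)\cong H_{i+1}(\HH/\HM,\lambda)$ for $i\ge1$ and to the exact sequence
\[
0\to H_1(\HH/\HM,\lambda)\to H_0(\HM,\lambda)\to\C\to0 .
\]
These give the stated formula.
\end{proof}

Part (ii) of the next corollary answers the question of Douglas for all the spaces considered here, including the Hardy space of the ball.

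\begin{corollary}\label{cor}
Let $\HH=\HH(a)$ satisfy \eqref{hyp}.

(i) There is a submodule $\HM$ without common zeros such that $\HH/\HM$ is essentially normal and its Taylor spectrum contains $\B$.

(ii) For every $n\ge2$ there is a submodule $\mathcal L$ generated by $n$ functions such that $h_0(\mathcal L,\lambda)\ge n$ for all $\lambda\in\B$.
\end{corollary}

\begin{proof}
Take $\HM$ from Theorem \ref{betti} with $u=n-1$ and $v=w=0$. The proof of that theorem shows that $h_1(\HH/\HM,\lambda)=n-1$ on $\B$, which gives (i).

The spaces $H_0(\HM,\lambda)$ have constant dimension $n$, so they form a holomorphic vector bundle over $\B$. Choose $f_1,\dots,f_n\in\HM$ whose classes form a basis at $\lambda=0$. They then form a basis for all $\lambda$ outside a nowhere dense analytic set. Let $\mathcal L$ be the submodule that they generate. Outside that set, $H_0(\mathcal L,\lambda)$ maps onto $H_0(\HM,\lambda)$. The set where $h_0(\mathcal L,\lambda)<n$ is open, by upper semicontinuity of the codimension of the range. Being also nowhere dense, it is empty.
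\end{proof}

\subsection{Submodules containing a multiplier}
The following fact goes back to \cite{GRS}. It shows in particular that our examples of index different from $1$ contain no nonzero multiplier.

\begin{lemma}\label{mult}
Suppose that $a_{n+1}/a_n\to1$ and that a submodule $\HM$ of $\HH=\HH(a)$ contains a nonzero multiplier $\psi$. If $\HM$ is Fredholm at $\lambda\in\B$, then $\ind(\HM,\lambda)=1$.
\end{lemma}

\begin{proof}
The index is locally constant, so we may assume that $\psi(\lambda)\ne0$. By the long exact sequence, $\HH/\HM$ is Fredholm at $\lambda$. The Fej\'er means $\psi_n$ of the homogeneous expansion of $\psi$ are polynomials, and multiplication by $\psi_n$ converges strongly to multiplication by $\psi$. Since $\psi\HH\subseteq\HM$, the polynomials $\psi_n$ tend strongly to $0$ on $\HH/\HM$. The differentials have closed range, so the induced maps on $H_i(\HH/\HM,\lambda)$ also tend to $0$. But these maps are the scalars $\psi_n(\lambda)$, which tend to $\psi(\lambda)\ne0$. Hence $\HH/\HM$ has no homology at $\lambda$, and $\ind(\HM,\lambda)=\ind(\HH,\lambda)=1$.
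\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The submodule in Theorem \ref{betti} has index $1+u+(-1)^d(v-w)$. For $k\ge1$ take $u=k-1$ and $v=w=0$. For $k\le0$ take $(u,v,w)=(0,0,1-k)$ if $d$ is even, and $(u,v,w)=(0,1-k,0)$ if $d$ is odd.

(ii) For $0<s\le1$ the kernel of $\HH_s$ is a complete Nevanlinna--Pick kernel. By the theorem of McCullough and Trent \cite{MT}, every submodule is then generated by the multipliers that it contains. Lemma \ref{mult} gives the conclusion.
\end{proof}

If $(a_n)$ satisfies the two inequalities in \eqref{hyp} but is bounded, then $\HH(a)$ is $H^2_d$ with an equivalent norm. So among the spaces that satisfy these inequalities, the index formula holds for the Drury--Arveson space and for no other.

A nonzero submodule always has $h_d=0$, and it has $h_0\ge1$ at every point outside its zero set. For $d=2$ and $d=3$, Theorem \ref{betti} therefore produces every sequence $(h_0,\dots,h_d)$ of finite dimensions that can be constant on the ball. For $d\ge4$ it does not reach the degrees $1,\dots,d-3$. The tangential Cauchy--Riemann complex suggests the following statement, which we have not proved.

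\medskip
\noindent{\bf Conjecture}. Let $d\ge4$ and $s>1$. For all integers $b_0\ge1$ and $b_1,\dots,b_{d-1}\ge0$ there is an essentially normal submodule $\HM$ of $\HH_s$ with $h_i(\HM,\lambda)=b_i$ for $0\le i\le d-1$ and all $\lambda\in\B$.

\end{document}
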